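# Mean exponents of class groups in tame towers: a short proof of the Hajir–Maire theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of all three parts of the main theorem of Hajir and Maire on mean exponents of $p$-class groups, for every prime $p$. A count of words in the group algebra replaces Jennings' theorem and the computation of Zassenhaus quotients. A construction over $\mathbb Q$ replaces both uses of genus theory. Minkowski's bound replaces the Brauer and Friedman estimates. The argument also gives finite asymptotic mean exponent for every number field satisfying a simple ramification condition at fifteen primes.

## 1. Introduction

Fix a prime $p$. For a pro-$p$ group $G$, let $d(G)$ and $r(G)$ be its generator and relation ranks. The *mean exponent* of a finite abelian $p$-group $A\neq1$ is
$$\mathbb M(A)=\frac{\log_p|A|}{d(A)}.$$
If $G$ is infinite and all its open subgroups have finite abelianization, put
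$$\mathbb M_n(G)=\min_{[G:U]=p^n}\mathbb M(U^{\rm ab}),\qquad \underline{\mathbb M}(G)=\liminf_n \mathbb M_n(G).$$

Let $K$ be a number field with discriminant $\Delta_K$, and let $S$ be a finite set of prime ideals of $K$ not dividing $p$. Write $K_S$ for the maximal pro-$p$ extension of $K$ unramified outside $S$. As in [HM], real places stay real. The proofs also work if they are allowed to ramify.

**Main Theorem** (Hajir–Maire [HM, Introduction]).

1. *If $G=\mathrm{Gal}(K_S/K)$ is infinite, there is $C>0$ such that $\mathbb M(U^{\rm ab})\le C[G:U]$ for every open subgroup $U$.*
2. *If moreover $G$ is mild, then for every $\varepsilon>0$ there are $C'>0$ and a nested basis $(U_i)$ of open subgroups such that*
$$\mathbb M(U_i^{\rm ab})\le C'\,\frac{[G:U_i]}{(\log [G:U_i])^{2-\varepsilon}}.$$
3. *There are infinitely many pairwise disjoint number fields $K$ for which $G=\mathrm{Gal}(K_\emptyset/K)$ is infinite and $\underline{\mathbb M}(G)<\infty$.*

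### Previous work

The only proof of the whole theorem that I know is the original one.

- Part 1 uses Brauer's bound for the product of class number and regulator, Friedman's lower bound for the regulator, and a computation with residue fields in $p$-extensions.
- Part 2 uses Brumer's exact sequence and the Jennings–Lazard product formula. The dimensions of certain Zassenhaus quotients are extracted from that formula and estimated. The proof is written for odd $p$ and quadratic relations.
- Part 3 uses genus theory twice. A version with split primes produces an infinite tower, and the ordinary version is then applied in each layer. The auxiliary primes must satisfy splitting conditions, and the resulting fields have degree $p^2$.

Part 2 is related to lower bounds for the subgroup growth of Golod–Shafarevich groups, due to Shalev and, in a stronger form, to Jaikin-Zapirain; see [E1, Appendix B] and [E2, §8]. The hypothesis of the latter is that a Golod–Shafarevich series takes a negative value. A mild presentation need not satisfy this: the examples with four generators and four quadratic relations [L, BL] give $(1-2t)^2$. Our argument includes this case.

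### What is new

There are two main simplifications.

- Part 2 is deduced from Lemma 2, a direct count showing that an open subgroup lying at depth $m$ needs at least $\rho(G)^m$ generators. Here $\rho(G)$ is the growth rate of the group algebra. This works for all $p$, all weights and all relation degrees. It needs only $\rho(G)>1$, and one sequence $(U_i)$ serves for all $\varepsilon$.
- Part 3 is proved without genus theory and without splitting conditions on the chosen primes. The resulting Theorem 5 applies, for example, to $\mathbb Q(\sqrt[p]{\ell_1\cdots\ell_{15}})$ for any fifteen distinct primes $\ell_i\equiv1 \pmod{2p}$.

Several ideas are borrowed. The strategy of comparing a class number bound with a rank bound is from [HM], as is the recursion in Lemma 3. The class number estimate in §2 is classical. The use of split primes to force linear rank growth goes back to Iwasawa [I] and Hajir [H], and its ray class form appears in [HM, §4.1]. For cutting a Galois group by powers of inertia generators and by Frobenius elements, and for absorbing bounded tame ramification by base change, see [HM2, HMR].

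We do not recover the numerical constants in the examples of [HM, §3], which are not part of the Main Theorem.

### Results used

We use textbook algebraic number theory, including ray class fields, and the Hilbert series of a mild group, recalled in §3. Part 3 also uses the two classical ingredients of infinite class field towers.

**(GS)** (Golod–Shafarevich, Gaschütz, Vinberg; [NSW, §3.9].) A nontrivial finite $p$-group $H$ satisfies $r(H)>d(H)^2/4$.

**(Sh)** (Shafarevich; [K, Theorems 11.5 and 11.8].) Let $R$ be a finite set of primes congruent to $1$ modulo $2p$. The Galois group $\Gamma$ of the maximal totally real pro-$p$ extension of $\mathbb Q$ unramified outside $R$ satisfies $d(\Gamma)=|R|$ and $r(\Gamma)\le|R|+1$.

## 2. Proof of Part 1

Put
$$\mathfrak s=\prod_{\mathfrak p\in S}\mathfrak p,\qquad C=\log_p\big(4^{[K:\mathbb Q]}\,|\Delta_K|\,N\mathfrak s\big).$$

**Proposition 1.** *Let $G=\mathrm{Gal}(K_S/K)$ be infinite. Every open subgroup $U$ has finite abelianization, and*
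$$\mathbb M(U^{\rm ab})\le C\,\frac{[G:U]}{d(U)}.\tag{1}$$

*Proof.* Let $L$ be the fixed field of $U$. By Minkowski's bound, every ideal class of $L$ contains an integral ideal of norm at most $|\Delta_L|^{1/2}$. Summing over all nonzero integral ideals and comparing Euler products gives
$$h_L\le\sum_{\mathfrak a}\frac{|\Delta_L|}{(N\mathfrak a)^2}\le\zeta(2)^{[L:\mathbb Q]}|\Delta_L|\le2^{[L:\mathbb Q]}|\Delta_L|.$$

Let $\mathfrak m$ be the product of the primes of $L$ above $S$. Since $L/K$ is tame, its different is $\prod_{\mathfrak P\mid\mathfrak m}\mathfrak P^{e_{\mathfrak P}-1}=\mathfrak s\mathcal O_L\cdot\mathfrak m^{-1}$. Therefore
$$|\Delta_L|\,N\mathfrak m=(|\Delta_K|\,N\mathfrak s)^{[L:K]}.$$

Again by tameness, $U^{\rm ab}$ is a quotient of the ray class group of $L$ modulo $\mathfrak m$ and the real places. Hence
$$|U^{\rm ab}|\le2^{[L:\mathbb Q]}\,h_L\,N\mathfrak m\le4^{[L:\mathbb Q]}\,|\Delta_L|\,N\mathfrak m=p^{C[G:U]}.$$
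Take logarithms and divide by $d(U^{\rm ab})=d(U)$. ∎

Since $G$ is infinite, $d(U)\ge1$, and Part 1 follows. Taking $U=G$ also shows that $G$ is finitely generated. By (1), Parts 2 and 3 reduce to finding open subgroups with many generators.

## 3. Proof of Part 2

Let $G$ be an infinite finitely generated pro-$p$ group, and let $I$ be the augmentation ideal of $\mathbb F_p[[G]]$. Put
$$a_n=\dim_{\mathbb F_p}\mathbb F_p[[G]]/I^n,\qquad \rho(G)=\limsup_n a_n^{1/n},\qquad D_m=G\cap(1+I^m).$$
The Zassenhaus subgroups $D_m$ form a nested basis of open normal subgroups of $G$.

The following lemma extends the familiar inequality $d(G)\ge\rho(G)$. See [R] for that inequality and for recent work on $\rho$ in class field towers.

**Lemma 2.** *If $U$ is an open subgroup contained in $D_m$, then $d(U)\ge\rho(G)^m$.*

*Proof.* Let $1+y_1,\dots,1+y_k$ generate $U$, where $k=d(U)\ge1$ and $y_i\in I^m$. The image of $U$ in $\mathbb F_p[[G]]/I^n$ is a finite group, so each of its elements is a product of the $1+y_i$, with no inverses needed.

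Thus $\mathbb F_p[[G]]/I^n$ is spanned by the elements $g\,y_{i_1}\cdots y_{i_j}$, where $g$ runs through representatives of $G/U$. Such an element vanishes when $jm\ge n$. Hence
$$a_n\le[G:U]\sum_{0\le j<n/m}k^j\le[G:U]\,n\,k^{n/m}.$$
Take $n$-th roots and let $n\to\infty$. ∎

For $n\ge1$, put $x_n=\log_p[G:D_{2^n}]$ and $d_n=d(D_{2^n})$. Since $D_2$ is the Frattini subgroup, $x_n\ge1$.

**Lemma 3.** *If $\rho(G)>1$ and $1<\theta<2$, then $d_n>x_n^\theta$ for infinitely many $n$.*

*Proof.* The map $g\mapsto g-1$ embeds $D_m/D_{2m}$ in the additive group $I^m/I^{2m}$. So $D_m/D_{2m}$ is elementary abelian, which gives $x_{n+1}\le x_n+d_n$.

Suppose that $d_n\le x_n^\theta$ for all large $n$. Then $\log x_{n+1}\le\theta\log x_n+\log2$ for all large $n$. It follows that $\log x_n=O(\theta^n)$, and hence $\log d_n=O(\theta^n)$. But Lemma 2 gives $\log d_n\ge2^n\log\rho(G)$, a contradiction. ∎

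It remains to check that mildness gives $\rho(G)>1$. A *mild* group has a minimal presentation, with $d$ generators of positive integer weights $w_i$ and $r$ relators of degrees $h_j$, in which the initial forms of the relators are strongly free. Put
$$P(t)=1-\sum_{i=1}^dt^{w_i}+\sum_{j=1}^rt^{h_j},\qquad \frac1{P(t)}=\sum_{n\ge0}c_nt^n.$$

There are two conventions, and we treat them together. The weights define a multiplicative filtration $(\Lambda_n)$ either on $\Lambda=\mathbb F_p[[G]]$, or on $\Lambda=\mathbb Z_p[[G]]$ with $p$ of weight $1$. In both cases $\Lambda_1$ is the maximal ideal. We use only the following standard property of mild groups ([L, Theorems 4.1 and 5.1], [LM], [G, §2]).

**(M)** The $c_n$ are nonnegative. The series $\sum_n\dim(\Lambda_n/\Lambda_{n+1})\,t^n$ equals $1/P(t)$ in the first convention and $1/((1-t)P(t))$ in the second. In either case, $\dim\Lambda_n/\Lambda_{n+1}\ge c_n$.

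**Lemma 4.** *If $G$ is mild and $G^{\rm ab}$ is finite, then $\rho(G)>1$.*

*Proof.* Finiteness of $G^{\rm ab}$ gives $r\ge d$, so $P(1)\ge1$. If $\sum c_nt^n$ converged on $[0,1)$, letting $t\to1$ would give $\sum c_n=1/P(1)\le1=c_0$, and so $P=1$. This is impossible, because minimality gives $h_j>\min_iw_i$ for every $j$. Thus $\limsup c_n^{1/n}>1$.

The ring $B=\Lambda/\Lambda_{n+1}$ is killed by $p^{n+1}$, and $B/pB$ is a quotient of $\mathbb F_p[[G]]/I^{n+1}$. Hence $c_n\le\log_p|B|\le(n+1)a_{n+1}$, and $\rho(G)>1$. ∎

*Proof of Part 2.* By Proposition 1 and Lemma 4, $\rho(G)>1$. By Lemma 3, we can choose $n_1<n_2<\cdots$ with $d_{n_i}>x_{n_i}^{2-1/(i+1)}$. The groups $U_i=D_{2^{n_i}}$ form a nested basis of open subgroups.

Given $\varepsilon>0$, inequality (1) yields
$$\mathbb M(U_i^{\rm ab})\le C\,\frac{[G:U_i]}{(\log_p[G:U_i])^{2-\varepsilon}}$$
whenever $1/(i+1)\le\varepsilon$. Enlarging the constant accounts for the finitely many other $i$ and for the base of the logarithm. ∎

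## 4. Proof of Part 3

**Theorem 5.** *Let $\Sigma$ be a set of fifteen primes congruent to $1$ modulo $2p$. Let $K$ be a number field in which every prime above $\Sigma$ has ramification index over $\mathbb Q$ divisible by $p$. Then $G=\mathrm{Gal}(K_\emptyset/K)$ is infinite, and*
$$\underline{\mathbb M}(G)\le\log_p\big(4^{[K:\mathbb Q]}|\Delta_K|\big).$$

*Proof.* Call a finite Galois $p$-extension $E/\mathbb Q$ *admissible* if it is totally real, is unramified outside $\Sigma$, and has all ramification indices dividing $p$.

**Step 1. Every admissible field $E$ lies in $K_\emptyset$.**

This is Abhyankar's lemma, whose proof we recall. The extension $EK/K$ is a Galois $p$-extension that can ramify only at primes $\mathfrak l$ above some $\ell\in\Sigma$. The maximal unramified extension $\mathbb Q_\ell^{\rm nr}$ of $\mathbb Q_\ell$ has a unique extension of degree $p$, generated by $\ell^{1/p}$. In $K_{\mathfrak l}^{\rm nr}$, the valuation of $\ell$ is divisible by $p$, and every unit is a $p$-th power by Hensel's lemma. So $K_{\mathfrak l}^{\rm nr}$ contains $\ell^{1/p}$, and $EK/K$ is unramified at $\mathfrak l$.

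Now write $\Sigma=R\sqcup\{q_1,q_2\}$, with $|R|=13$.

**Step 2. There are admissible fields $F$ of arbitrarily large degree in which $q_1$ and $q_2$ split completely.**

Let $\Gamma$ be the group in (Sh). For each $\ell\in R$, choose a generator $\tau_\ell$ of an inertia group at $\ell$, which is procyclic by tameness. Choose Frobenius elements $\varphi_1,\varphi_2$ at $q_1,q_2$. Let $H$ be the quotient of $\Gamma$ by the closed normal subgroup generated by $\varphi_1$, $\varphi_2$ and the thirteen elements $\tau_\ell^p$.

The $p$-th powers lie in the Frattini subgroup, so $d(H)\ge13-2=11$. Also
$$r(H)\le14+2+13=29<11^2/4.$$
By (GS), $H$ is infinite. Its finite quotients give the required fields $F$.

**Step 3. If such an $F$ has degree $n$, there is an admissible $E\supset F$ with $\mathrm{Gal}(E/F)$ elementary abelian of rank at least $n$.**

Put $\mathfrak m=q_1q_2\mathcal O_F$. The group $(\mathcal O_F/\mathfrak m)^\times$ is a product of $2n$ cyclic groups, each of order divisible by $p$. By Dirichlet's unit theorem, $\mathcal O_F^\times$ is generated by $n$ elements. So the cokernel of
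$$\mathcal O_F^\times\longrightarrow(\mathcal O_F/\mathfrak m)^\times$$
has $p$-rank at least $n$. This cokernel is a subgroup of the ray class group modulo $\mathfrak m$, which therefore also has $p$-rank at least $n$.

Let $E/F$ be the maximal elementary abelian $p$-extension inside the ray class field modulo $\mathfrak m$. It is totally real, and it is Galois over $\mathbb Q$ because $\mathfrak m$ is Galois invariant. The primes of $R$ ramify only in $F/\mathbb Q$. The primes $q_1,q_2$ ramify only in $E/F$, where their inertia groups are cyclic by tameness and are killed by $p$. Hence $E$ is admissible.

**Conclusion.** Put $k=[K:\mathbb Q]$. By Step 1, $FK\subset EK\subset K_\emptyset$. The subgroup $U=\mathrm{Gal}(K_\emptyset/FK)$ satisfies
$$n/k\le[G:U]\le n.$$
Since $n$ is unbounded, $G$ is infinite.

Moreover, $U$ surjects onto $\mathrm{Gal}(EK/FK)$. This is a subgroup of $\mathrm{Gal}(E/F)$ of index $[E\cap FK:F]\le k$, so $d(U)\ge n-\log_pk$. For large $n$, inequality (1) with $S=\emptyset$ gives
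$$\mathbb M(U^{\rm ab})\le\frac{n}{n-\log_pk}\,\log_p\big(4^k|\Delta_K|\big).$$
Letting $n\to\infty$, so that $[G:U]\to\infty$, proves the theorem. ∎

The fields $F$ can be chosen nested, so the mean exponent stays bounded along an actual tower in $K_\emptyset/K$.

*Proof of Part 3.* Choose pairwise disjoint sets $\Sigma_1,\Sigma_2,\dots$, each consisting of fifteen primes congruent to $1$ modulo $2p$. Put
$$m_i=\prod_{\ell\in\Sigma_i}\ell,\qquad K_i=\mathbb Q(m_i^{1/p}).$$
The polynomial $X^p-m_i$ is Eisenstein at every $\ell\in\Sigma_i$. These primes therefore have ramification index $p$ in $K_i$, and Theorem 5 applies.

For $j\ne i$, the primes of $\Sigma_i$ do not divide $pm_j$, so they are unramified in $K_j$. Thus $X^p-m_i$ remains Eisenstein over $K_j$, and $K_i$ and $K_j$ are linearly disjoint over $\mathbb Q$. ∎
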